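# Generation of all higher-order rogue waves from a two-frequency input in an optical fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that rogue waves of every order and every pattern of the focusing nonlinear Schrödinger (NLS) equation are generated by an input with only two spectral lines, $q(0,t)=1+\delta e^{i\kappa t}$. Fix an order $n$, a bounded set of pattern parameters and a window in the $(z,t)$-plane. For almost every small $\kappa$, and for all large $\log(1/\delta)$ outside a set of finite measure, this one solution reproduces each of these rogue waves on a translate of the window, with error $O(\kappa^2)$. Each of them appears in every stretch of fibre whose length is a fixed power of $\log(1/\delta)$. Breather-positons (*b-positons*) of Akhmediev type appear in the same way, with error $O(\kappa)$. No wave shaper is needed, and the number of lines is the least possible. The proof uses Darboux transformations to fold the solution back to the plane wave. This gives a multi-breather description of modulation instability with error $O(\delta^{1/2})$ at all distances, for any finite number of unstable modes.

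PACS numbers: 42.65.Tg, 42.81.Dp, 05.45.Yv, 02.30.Ik

## I. Introduction

The balance of dispersion and Kerr nonlinearity in an optical fibre supports solitons, breathers and rogue waves. The basic model is the integrable NLS equation [1],

$$iq_z+q_{tt}+2(|q|^2-1)q=0,\tag{1}$$

where $z$ is the distance and $t$ the retarded time. We have scaled the background amplitude to $1$ and removed its phase $e^{2iz}$. Scaling and a Galilean transformation restore a general plane-wave background.

The order-1 rogue wave [2] is the long-period limit of the Akhmediev breather [3], and it has been observed in a fibre from a simply modulated continuous wave [4]. An order-$n$ rogue wave is a limit of $n$ synchronized breathers [5–7], and it depends on $n$ complex parameters. Schemes for generating it have therefore encoded the target in the input:

- Wang, He, Xu, Wang and Porsezian [8] merge the $n$ eigenvalues to obtain a *b-positon*, and then move the common eigenvalue to the branch point. They propose to imprint the full profile of this solution on a frequency comb, and they test the proposal numerically for $n=2$.
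- Chin *et al.* [9] fit $2n+1$ comb lines to an order-$n$ breather, and simulate the cases $n\le5$.
- Adriazola and Kevrekidis [10] optimize nearly semicircular pulses numerically for the fundamental patterns with $n\le4$.

However, a single modulation frequency already excites its unstable harmonics [11]. Grinevich and Santini [12] derived from finite-gap theory a leading-order description of generic periodic perturbations as a succession of multi-breathers. Their derivation closes the gaps of the stable modes and does not prove a bound on the resulting error. Bertola and Tovbis [13] noted that, by ergodicity, generic finite-gap solutions come close to their maximal amplitude. To apply this idea to a given input, one must show that all its unstable gaps are open, that its phases are non-resonant, and that its infinitely many stable modes stay small. Action-angle variables exist near regular tori, but gauge-invariant Birkhoff coordinates fail to exist at the unstable plane wave [14].

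This paper has two purposes: i) to prove a multi-breather description of modulation instability that holds for all $z\ge0$ (Theorem 1), and ii) to prove that one two-frequency input produces all the higher-order patterns (Theorems 2 and 3). Three points distinguish the result from refs. [8–10]:

1. The input has two lines for every order $n$. One line is a plane wave and generates nothing.
2. The input does not depend on the pattern.
3. The errors are proved, for all $n$.

Section II treats breathers and their degeneration. Section III introduces the folding. Section IV proves the generation of rogue waves, section V discusses peak height and noise, and section VI concludes. The longer calculations are in the appendix.

## II. Higher-order breathers and their degeneration

The Lax pair of eq. (1) is $\psi_t=U\psi$, $\psi_z=V\psi$, with

$$U=\begin{pmatrix}-i\lambda&q\\-\bar q&i\lambda\end{pmatrix},\qquad V=2\lambda U+i\begin{pmatrix}|q|^2-1&q_t\\ \bar q_t&1-|q|^2\end{pmatrix}.$$

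Let $\psi\ne0$ be a solution at $\lambda=\lambda'$, where $\operatorname{Im}\lambda'>0$, and put $P=\psi\psi^\dagger/|\psi|^2$. The Darboux transformation (DT) [15] is

$$T(\lambda)=(\lambda-\lambda')P+(\lambda-\bar\lambda')(I-P),\qquad q^{[1]}=q+4(\operatorname{Im}\lambda')P_{12}.\tag{2}$$

The matrix $T$ maps solutions of the Lax pair of $q$ to those of $q^{[1]}$. Iteration at distinct $\lambda'_1,\dots,\lambda'_n$ gives the $n$-fold DT, which does not depend on the order of the steps. By eq. (2), $q^{[n]}-q$ is a smooth function of these eigenvalues and of the lines $\mathbb C\psi_j\in\mathbb{CP}^1$.

For the seed $q=1$, put $\lambda=i\cos\theta$. Two solutions of the Lax pair are

$$f_\pm=e^{\pm i\sin\theta\,(t+2\lambda z)}v_\pm,\qquad v_\pm=(e^{\pm i\theta/2},\,-e^{\mp i\theta/2})^T.$$

Fix $0<\kappa<2$ with $2/\kappa\notin\mathbb Z$, and let $L=2\pi/\kappa$. There are $N=\lfloor2/\kappa\rfloor$ unstable harmonics. For $1\le j\le N$ set

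$$\theta_j=\arcsin(j\kappa/2),\qquad\lambda_j=i\cos\theta_j,\qquad\sigma_j=2\sin2\theta_j=2j\kappa\cos\theta_j .$$

For $J\subset\{1,\dots,N\}$ and nonzero complex numbers $w_j$, let $Q_J(z,t;w)$ be the DT of $q=1$ with the eigenfunctions $w_jf_++f_-$ at $\lambda_j$, $j\in J$. This is an $L$-periodic multi-breather, and

$$Q_J(z,t;(w_j))=Q_J(0,t;(w_je^{-\sigma_jz})).\tag{3}$$

Next fix $\lambda_*=i\eta_*$ with $0<\eta_*\le1$, and let $S(\lambda)=\sum_{k=0}^{n-1}s_k(\lambda-\lambda_*)^k$. In our normalization, the eigenfunction of ref. [8] is a scalar multiple of

$$\Phi(\lambda)=\frac1{\sin(\theta/2)}\begin{pmatrix}\sin(d+\theta/2)\\-\sin(d-\theta/2)\end{pmatrix},\qquad d=\sin\theta\,\big(t+2\lambda z+S(\lambda)\big).$$

Let $R^{[n]}_s$ be the limit of the $n$-fold DT with the eigenfunctions $\Phi(\lambda'_j)$ as all $\lambda'_j\to\lambda_*$. It is the order-$n$ *b-positon* if $\eta_*<1$, and the general order-$n$ rogue wave if $\eta_*=1$. The parameters $s_k$ select the pattern. For example, $n=1$, $\eta_*=1$ and $s_0=0$ give $4(1+4iz)/(1+4t^2+16z^2)-1$.

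The next lemma quantifies the commensurate degeneration of ref. [5]. Its proof uses the generalized DT of ref. [7].

**Lemma 1.** Fix $n$, $\eta_*$ and $W$. For small $\kappa$, let $J$ consist of $n$ indices whose $\lambda_j$ are nearest to $\lambda_*$, and put $w_j=-e^{ij\kappa S(\lambda_j)}$. Then, for $|z|,|t|,|s_k|\le W$,

$$|Q_J(z,t;w)-R^{[n]}_s(z,t)|\le\begin{cases}C_0\kappa^2,&\eta_*=1,\\ C_0\kappa,&\eta_*<1,\end{cases}$$

where $C_0$ depends only on $n$, $\eta_*$ and $W$.

*Proof.* The vector $\Phi$ is even in $\theta$, so it is holomorphic in $\lambda$ near $\lambda_*$, even when $\lambda_*=i$. It does not vanish there.

Apply eq. (2) with $\psi=\Phi(\lambda_1')$, and put $\Phi^{[1]}=T\Phi/(\lambda-\lambda_1')$. This vector is holomorphic because $T(\lambda_1')\psi=0$. It does not vanish, because $T$ is invertible for $\lambda\ne\lambda_1'$ and $P\Phi^{[1]}(\lambda_1')=\psi$. The step can therefore be repeated. Hence $q^{[n]}$ is smooth in $(\lambda'_1,\dots,\lambda'_n,z,t,s)$, including where eigenvalues coincide.

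Now $\Phi(\lambda_j)$ is proportional to $w_jf_++f_-$. For $j\in J$, the difference $\lambda_j-\lambda_*$ is $O(\kappa^2)$ if $\eta_*=1$ and $O(\kappa)$ otherwise. The mean value theorem gives the bound. ∎

## III. Folding of a modulated plane wave

From now on $\kappa$ is fixed and $\|\cdot\|$ is the $H^1$ norm over one period. Let $q_{\rm in}$ be smooth and $L$-periodic, with $\|q_{\rm in}-1\|\le K\delta$, where $K$ is fixed and $\delta$ is small. Let $q$ be the global smooth solution with this input, and put $\ell=\log(1/\delta)$. Constants may depend on $\kappa$ and $K$, but not on $\delta$ or $z$.

For a smooth $L$-periodic potential $p$, let $M_p(\lambda)$ be the monodromy matrix of $\psi_t=U\psi$ over $[0,L]$. Put $\Delta=\frac12\operatorname{tr}M_{q_{\rm in}}$, and call $p$ *isospectral* if $\frac12\operatorname{tr}M_p=\Delta$. The NLS flow preserves this class. The expansion of $\Delta$ at large $\lambda$ determines the local conserved quantities [16]. Hence every isospectral $p$ satisfies

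$$\int_0^L(|p|^2-1)\,dt=O(\delta),\qquad\int_0^L\big(|p_t|^2-(|p|^2-1)^2\big)\,dt=O(\delta^2).\tag{4}$$

Take small, fixed, disjoint closed discs $\mathcal D_j$ centred at the $\lambda_j$. On $\mathcal D_j$ we have $\Delta^2-1=-\det(M_{q_{\rm in}}-\Delta I)$. In the basis $v_\pm$, the matrix $M_{q_{\rm in}}-\Delta I$ equals $i\sin(L\sin\theta)\operatorname{diag}(1,-1)+O(\delta)$. So $\Delta^2-1$ has exactly two zeros $\mu_j\pm\gamma_j$ in $\mathcal D_j$, both within $O(\delta)$ of $\lambda_j$. With $\zeta=\lambda-\mu_j$,

$$\Delta^2-1=\chi_j^2\,(\zeta^2-\gamma_j^2),\qquad\chi_j=\frac{i\sin(L\sin\theta)}{\lambda-\lambda_j}+O(\delta),$$

where $\chi_j$ is holomorphic and does not vanish. We assume that **all $\gamma_j\neq0$**.

**The involutions.** The point $\mu_j+\gamma_j$ is a simple zero of $\Delta^2-1$, so $M_p\ne\pm I$ there. Each isospectral $p$ thus has exactly one line $\mathbb C\psi_j$ of periodic or antiperiodic eigenfunctions at this point. Let $B_jp$ be the DT of $p$ with $\psi_j$. These maps have three properties.

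- The matrix $T$ is periodic in $t$, so $M_{B_jp}=TM_pT^{-1}$ with $T$ taken at $t=0$. Thus $B_jp$ is isospectral.
- Both $T$ and the flow in $z$ carry (anti)periodic eigenfunctions to (anti)periodic eigenfunctions. Hence the $B_j$ commute with each other and with the NLS flow.
- $B_j^2$ is the identity. To see this, apply $T(\mu_j+\gamma_j)$ to a solution independent of $\psi_j$. The result is a constant multiple of $(-\bar\psi_{j,2},\bar\psi_{j,1})^T/|\psi_j|^2$. This function is (anti)periodic and has the projector $I-P$, so the second DT cancels the first.

**Coordinates near the plane wave.** Let $\alpha(p)$ be the argument of the mean of $p$, and put

$$r(p)=\delta+\|p-e^{i\alpha(p)}\|,\qquad F_\alpha=\operatorname{diag}(e^{i\alpha},1)\,(v_+,v_-).$$

On $\mathcal D_j$ define

$$A_p=\frac{M_p-\Delta I}{\chi_j},\qquad X(u)=\begin{pmatrix}\zeta&-\gamma_ju\\ \gamma_j/u&-\zeta\end{pmatrix}.$$

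Both matrices have the square $(\zeta^2-\gamma_j^2)I$. The next two lemmas are proved in appendices A and B.

**Lemma 2.** There is $r_0>0$ with the following property. Let $p$ be isospectral with $r=r(p)\le r_0$. Then for each $j$ there are a number $u_j=u_j(p)\neq0$ and a holomorphic matrix $G$ on $\mathcal D_j$ such that

$$A_pG=GX(u_j),\qquad G=F_{\alpha(p)}+O(r).\tag{5}$$

Moreover,

$$r(p)\le C\Big(\delta+\sum_j|\gamma_j|\big(|u_j|+|u_j|^{-1}\big)\Big).\tag{6}$$

By eq. (5) we may take $\psi_j(0)=G(\mu_j+\gamma_j)(u_j,1)^T$. The differential equation then gives, in $C^1[0,L]$,

$$\psi_j=\operatorname{diag}(e^{i\alpha(p)},1)\,(u_jf_++f_-)\big|_{z=0,\ \lambda=\lambda_j}+O\big(r\,(1+|u_j|)\big).\tag{7}$$

Define the multipliers

$$\rho_{jj}=-\frac{i\sigma_j\sin\theta_j}{\gamma_j},\qquad\rho_{jk}=\frac{\sin(\theta_k+\theta_j)}{\sin(\theta_k-\theta_j)}\quad(j\ne k).\tag{8}$$

**Lemma 3.** Let $p$ be isospectral.

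(a) Suppose that $r=r(p)$ is small, and let $p'$ be the NLS evolution of $p$ over a distance $z\in[0,1]$. Then $\|p'-e^{i\alpha(p)}\|\le Cr$, and $u_j(p')=e^{-\sigma_jz}u_j(p)\,(1+O(r))$ for all $j$.

(b) Suppose that $\varepsilon=r(p)+|u_k|+|\gamma_k/u_k|$ is small. Then $r(B_kp)\le C\varepsilon$, and $u_j(B_kp)=\rho_{jk}u_j(p)\,(1+O(\varepsilon))$ for all $j$.

These errors are relative, which matters because the gaps $\gamma_j$ will have very different sizes.

We now fold the solution by applying $B_k$ whenever mode $k$ has grown to a threshold. Let $\Lambda$ be the real matrix $(\log|\rho_{jk}|)$, and put

$$\omega=\Lambda^{-1}(\sigma_j)_j,\qquad y=-\Lambda^{-1}(\log|u_j|)_j .$$

**Theorem 1.** Suppose that $\gamma_j\ne0$ and $K^{-1}\le|u_j(q_{\rm in})|\le K$ for all $j$. For small $\delta$ there are a nondecreasing function $m(z)\in\mathbb Z^N$, nonzero numbers $u_j(z)$ and a phase $\alpha(z)$, with $m(0)=0$ and $u_j(0)=u_j(q_{\rm in})$, such that the following hold for all $0\le z\le z'$.

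(i) With $J(z)=\{j:m_j(z)\text{ is odd}\}$,
$$\sup_t\big|q(z,t)-e^{i\alpha(z)}Q_{J(z)}(0,t;u(z))\big|\le C\delta^{1/2}.$$

(ii) For each $j$,
$$u_j(z')=u_j(z)\,e^{-\sigma_j(z'-z)}\prod_k\rho_{jk}^{\,m_k(z')-m_k(z)}\cdot e^{O((1+z'-z)\delta^{1/2})}.$$

(iii) $|y_j(z)|\le\frac12+C/\ell$ for each $j$.

(iv) If $m(z')=m(z)$, then $|e^{i\alpha(z')}-e^{i\alpha(z)}|\le C(1+z'-z)\delta^{1/2}$.

The theorem also holds if each $\rho_{jj}$ is changed throughout by a factor $1+O(\delta)$.

*Proof.* We have $\Lambda_{jj}=\log(1/|\gamma_j|)+O(1)\ge\ell-C$, and the other entries of $\Lambda$ are bounded. Hence, for any vector $x$,

$$(\Lambda^{-1}x)_j=\frac{x_j+O(|x|/\ell)}{\Lambda_{jj}}.\tag{9}$$

In particular, $\omega_j$ is positive and comparable to $1/\Lambda_{jj}$.

Call an isospectral $p$ *folded* if $r(p)\le r_0$ and $|y_j|\le\frac12+3\omega_j$ for all $j$. For such $p$ we have $\log|u_j|=-\Lambda_{jj}y_j+O(1)$, so $|u_j|+|u_j|^{-1}\le C|\gamma_j|^{-1/2}$. Then eq. (6) gives

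$$r(p)\le C\delta^{1/2}\quad\text{for every folded }p.\tag{10}$$

If also $y_k\ge\frac12-\omega_k$, then $|u_k|$ is comparable to $|\gamma_k|^{1/2}$, and Lemma 3(b) applies with $\varepsilon=O(\delta^{1/2})$.

By Lemma 3, a flow of length $z\le1$ from a folded $p$ adds $z\omega$ to $y$. An application of $B_k$ with $y_k\ge\frac12-\omega_k$ subtracts $1$ from $y_k$. By eq. (9), the error in each $y_j$ is $O(\delta^{1/2}\omega_j)$ for either move. After either move, $r\le C'\delta^{1/2}\le r_0$.

Start from $p(0)=q_{\rm in}$, where $y=O(1/\ell)$, and repeat the following cycle. First flow over unit length. Then apply in turn each $B_k$ for which $y_k\ge\frac12$ at the end of that flow.

We claim that $|y_j|\le\frac12+\omega_j$ at the start of every cycle. Suppose this holds for one cycle. The cycle has at most $N+1$ moves, so for small $\delta$ its accumulated error in $y_j$ stays below $\omega_j$. Move by move, the potential therefore remains folded, and each $B_k$ is applied with $y_k\ge\frac12-\omega_k$.

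- If $B_j$ is not applied, the final $y_j$ is at least the initial one and at most $\frac12+\omega_j$.
- If $B_j$ is applied, the final $y_j$ lies in $[-\frac12-\omega_j,-\frac12+3\omega_j]$.

This proves the claim. The constants do not grow with the number of cycles, because eq. (10) applies anew after every move.

Let $p(z)$ be the potential so obtained, and let $m_k(z)$ count the applications of $B_k$. Put $u(z)=u(p(z))$ and $\alpha(z)=\alpha(p(z))$. Statement (iii) holds because $p(z)$ is folded. Statements (ii) and (iv) follow by adding the errors in Lemma 3.

The $B_k$ are commuting involutions that commute with the flow. We therefore have the exact identity

$$q(z,\cdot)=\prod_{j\in J(z)}B_j\;p(z).$$

The right side is the multi-fold DT of $p(z)$ with the eigenfunctions (7). Since $\mathbb{CP}^1$ is compact, this DT is uniformly Lipschitz in the lines $\mathbb C\psi_j$ and in the eigenvalues. Thus eqs. (7) and (10) give (i).

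Finally, a factor $1+O(\delta)$ in $\rho_{jj}$ is absorbed by the error in Lemma 3(b). ∎

Darboux transformations at the points $\lambda_j$ are the classical source of homoclinic orbits [17]. They have also been used to reduce soliton stability to a problem about small solutions [18]. Here they are applied repeatedly, at the endpoints of the open gaps.

## IV. Generation of higher-order rogue waves from two frequencies

Consider the input

$$q_{\rm in}(t)=1+\delta e^{i\kappa t}+\nu(t),\qquad\|\nu\|\le\delta^{N+1},\tag{11}$$

where $\nu$ is any smooth $L$-periodic noise, possibly zero. Although only the first harmonic is seeded, all $N$ unstable gaps open.

**Lemma 4.** For the input (11), the sign of $\gamma_j$ can be chosen so that $u_j(q_{\rm in})=1+O(\delta)$ and

$$\gamma_j=\frac{i(-1)^{j-1}e^{i\theta_j}\,\delta^j}{2\cos\theta_j\,\kappa^{2j-2}\,((j-1)!)^2}\,\big(1+O(\delta)\big).$$

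The proof is in appendix C. By eq. (8), Theorem 1 applies to this input with

$$\rho_{jj}=2\,(j!)^2\cos^2\theta_j\,\big(-\kappa^2/\delta\big)^j\,e^{-i\theta_j},\tag{12}$$

and we use these values from now on. For example, when $N=1$ the first breather peaks at $z\approx\sigma_1^{-1}\log(\sigma_1^2/2\delta)$, and the recurrence length is twice this. Both values agree with ref. [12].

By eq. (12), $\Lambda=\ell D+\Lambda_0$, where $D=\operatorname{diag}(1,\dots,N)$ and $\Lambda_0$ depends only on $\kappa$. Each breather recurs at its own rate in $z$, and the factor $e^{-i\theta_j}$ shifts it in $t$ at each recurrence. The $2N$ frequencies of these motions form the vector

$$\Omega=\Big(\frac{\omega_1}2,\dots,\frac{\omega_N}2,\ \frac{\theta_1\omega_1}{2\pi},\dots,\frac{\theta_N\omega_N}{2\pi}\Big).$$

**Lemma 5.** For almost every $\kappa\in(0,2)$ there is a set $\mathcal E\subset\mathbb R$ of finite measure with the following property. Let $\ell\notin\mathcal E$ be large, and put $Z_\ell=\ell^{21N^2}$. Then the points $Z\Omega$, with $Z_\ell/2\le Z\le Z_\ell$, come within $\ell^{-2}$ of every point of $\mathbb R^{2N}/\mathbb Z^{2N}$.

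*Proof.* We first show that the $2N$ functions $\cos\theta_j$ and $\theta_j\cos\theta_j$ of $\kappa$ are linearly independent over $\mathbb R$. They are analytic for $|\kappa|<2/N$. The first $N$ are even and the others are odd, so the two groups can be treated separately. In a nontrivial relation, let $j$ be the largest index present. The relation extends analytically to $|\kappa|<2/j$. As $\kappa\to2/j$, only the $j$th term has an unbounded derivative, which is a contradiction.

We now use the theorem of Kleinbock and Margulis [19]. Suppose that $1,g_1,\dots,g_d$ are real analytic on an interval and linearly independent over $\mathbb R$. Then, for almost every $x$ and every $\epsilon>0$, the inequality $|k_0+\sum k_ig_i(x)|<|k|^{-d-\epsilon}$ has only finitely many solutions $k\in\mathbb Z^{d+1}\setminus\{0\}$. In particular the sum never vanishes, since all multiples of such a $k$ would be solutions.

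Apply this on $(2/(N+1),2/N)$, after division by $\cos\theta_1$, with $d=2N-1$ and $\epsilon=1$. For almost every $\kappa$ there is $c>0$ such that

$$\Big|\sum_j\big(k_j'+k_j''\theta_j/\pi\big)\cos\theta_j\Big|\ge c\,|k|^{-2N}\qquad\text{for all }k=(k',k'')\in\mathbb Z^{2N}\setminus\{0\}.\tag{13}$$

We have $\omega=(\ell I+D^{-1}\Lambda_0)^{-1}(2\kappa\cos\theta_j)_j$. Hence $\det(\ell I+D^{-1}\Lambda_0)\,k\cdot\Omega$ is a polynomial in $\ell$ of degree $N-1$. Its leading coefficient is $\kappa$ times the sum in eq. (13).

Let $\mathcal E$ be the set of real $\ell$ that, for some $k\neq0$, lie within $|k|^{-2N-1}$ of a root of this polynomial. Its measure is at most $2N\sum_{k\ne0}|k|^{-2N-1}<\infty$. For large $\ell\notin\mathcal E$, factoring the polynomial gives

$$|k\cdot\Omega|\ge c'\,\ell^{-N}|k|^{-2N-(2N+1)(N-1)}.\tag{14}$$

Finally, take a rescaled smooth bump function $b\ge0$ on the torus, with mean $1$, supported within $\ell^{-2}$ of the given point. Its Fourier coefficients satisfy

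$$|\hat b(k)|\le\min\{1,\ C(\ell^{2}/|k|)^{4N+1}\}.$$

Average $b(Z\Omega)$ over $Z_\ell/2\le Z\le Z_\ell$. The term $k=0$ contributes $1$, and the terms with $|k|>\ell^4$ contribute $O(\ell^{-2})$. By eq. (14), the remaining terms contribute $O(\ell^{8N^2+13N-4}/Z_\ell)=o(1)$. The average is positive, so $Z\Omega$ meets the support of $b$. ∎

**Theorem 2.** Let $\kappa$ and $\mathcal E$ be as in Lemma 5, and fix $W\ge1$. There is a constant $C$ such that the following holds for all large $\ell=\log(1/\delta)\notin\mathcal E$. Let $q$ be the solution with input (11). For every $z_0\ge0$, every $J\subset\{1,\dots,N\}$ and every $w$ with $W^{-1}\le|w_j|\le W$, there are $z_*\in[z_0,z_0+Z_\ell]$ and a phase $\alpha_*$ such that

$$|e^{-i\alpha_*}q(z_*+z,t)-Q_J(z,t;w)|\le C/\ell\qquad\text{for }|z|\le W,\ t\in\mathbb R .$$

*Proof.* Put $w_j=1$ for $j\notin J$, and let $y^w=-\Lambda^{-1}(\log|w_j|)_j=O(1/\ell)$. Choose $m^0\in\{0,1\}^N$ so that $m_j(z_0)+m^0_j$ is odd exactly when $j\in J$. For $h\in\mathbb Z^N$ and $Z>0$, define

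$$\hat u_j=u_j(z_0)\,e^{-\sigma_jZ}\prod_k\rho_{jk}^{\,m^0_k+2h_k}.$$

The numbers $\rho_{jk}^2$ with $j\ne k$ are positive, and $\arg\rho_{jj}^2=-2\theta_j$. Therefore

$$(\log|\hat u_j/w_j|)_j=2\Lambda\big(h-\tfrac12Z\omega-a\big),\qquad\arg(\hat u_j/w_j)\equiv2\pi\big(a'_j-\theta_jh_j/\pi\big)\pmod{2\pi}.$$

Here $a=\frac12(y(z_0)-y^w-m^0)$, and $a'$ is a real vector independent of $Z$ and $h$.

By Lemma 5 we can choose $Z\in[Z_\ell/2,Z_\ell]$ so that, for every $j$:

- $\frac12Z\omega_j+a_j$ is within $\ell^{-2}$ of an integer, which we take as $h_j$;
- $\theta_j(\frac12Z\omega_j+a_j)/\pi-a'_j$ is within $\ell^{-2}$ of an integer.

Since $\Lambda=O(\ell)$, it follows that $\hat u_j=w_j(1+O(1/\ell))$.

Put $z_*=z_0+Z$ and let $|z|\le W$. Since $Z_\ell\,\delta^{1/2}=o(1/\ell)$, Theorem 1(ii) gives

$$y(z_*+z)=m^0+2h-\big(m(z_*+z)-m(z_0)\big)+O(1/\ell).$$

By Theorem 1(iii), the integer vector on the right is zero. Thus $m$ is constant on the window, $J(z_*+z)=J$, and

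$$u_j(z_*+z)=w_je^{-\sigma_jz}\big(1+O(1/\ell)\big).$$

Statements (i) and (iv) of Theorem 1, together with eq. (3), complete the proof. ∎

We now obtain the main result.

**Theorem 3.** Fix $n$ and $W$. There are $\kappa_0$ and $C_1$, depending only on $n$ and $W$, such that the following holds for almost every $\kappa<\kappa_0$ and all large $\ell=\log(1/\delta)\notin\mathcal E$. Let $q$ be the solution with input (11). Take any rogue wave $R^{[n']}_s$ of order $n'\le n$ with $|s_k|\le W$. Then every interval of length $\ell^{21N^2}$ in $z\ge0$ contains a point $z_*$ such that, for some phase $\alpha_*$,

$$\big|e^{-i\alpha_*}q(z_*+z,t)-R^{[n']}_s(z,t)\big|\le C_1\kappa^2\qquad\text{for }|z|,|t|\le W .$$

The same holds for the *b-positons* with any fixed $\eta_*\in(0,1)$, with error $C_1\kappa$ and with $\kappa_0,C_1$ depending also on $\eta_*$.

*Proof.* Take $J$ and $w$ from Lemma 1. The numbers $|w_j|$ and $|w_j|^{-1}$ are bounded uniformly in $s$. Apply Theorem 2, with $W$ enlarged to cover this bound, and take $\ell$ so large that $C/\ell\le\kappa^2$. ∎

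The theorem gives the following way to produce higher-order rogue waves in the NLS model:

- Choose the frequency difference $\kappa$ from the highest order, the window and the accuracy required.
- Inject a pump and one weak sideband.
- Record the field along the fibre. The fundamental, triangular, circular and all other patterns within the chosen bounds appear around $t=0$, each of them infinitely often.

## V. Peak height and noise

By eq. (2), $|Q_J|\le1+2\sum_{j\in J}\cos\theta_j$. If all $w_j=-1$, every eigenfunction is proportional to $(1,1)^T$ at the origin. Each DT preserves this line, so equality holds there. This is the peak-height formula of ref. [9].

Theorem 1(i) now bounds $|q|$ from above, and Theorem 2 shows that the bound is approached. Under the assumptions of Theorem 2,

$$\sup_{z\ge0,\ t\in\mathbb R}|q(z,t)|=1+2\sum_{j=1}^N\sqrt{1-j^2\kappa^2/4}+O(1/\ell).$$

The main term is asymptotic to $\pi/\kappa$ as $\kappa\to0$. Thus an arbitrarily weak sideband produces the highest Akhmediev multi-breather of its period.

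The Akhmediev breather is unstable [20]. Theorems 2 and 3 nevertheless hold for all $z_0\ge0$ and uniformly in the noise $\nu$ of eq. (11). Such noise can change the positions $z_*$, but it cannot prevent the patterns from appearing.

These results have the following limits.

- They concern eq. (1), without loss or higher-order dispersion. The noise must be periodic and of size at most $\delta^{N+1}$.
- The threshold on $\delta$ depends on $\kappa$ and has not been estimated.
- The exponent $21N^2$ has not been optimized. The simple input is paid for with propagation length, and we do not claim that these lengths are practical.
- *B-positons* whose eigenvalue lies off the segment from $0$ to $i$ are not covered.

## VI. Conclusions

We have shown that the double degeneration of multi-breathers need not be prepared in the input. For typical $\kappa$ and $\delta$, a single weak sideband opens all the unstable gaps, and the resulting breathers recur with non-resonant periods and shifts. They therefore approach every relative position, including those that form a higher-order rogue wave or a *b-positon*. Two spectral lines suffice for every order and every pattern, with error $O(\kappa^2)$ for rogue waves. The folding argument also gives a proved form of the multi-breather recurrence of modulation instability, valid at all distances.

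## Appendix

### A. Proof of Lemma 2

Drop the index $j$, and put $\tilde A=F_\alpha^{-1}A_pF_\alpha$. The monodromy matrix is locally Lipschitz in $p$, so $\tilde A=\operatorname{diag}(\zeta,-\zeta)+O(r)$ on $\mathcal D$. Divide by $\zeta^2-\gamma^2$:

$$\tilde A=R_0+\zeta R_1+(\zeta^2-\gamma^2)R_2(\lambda).$$

The matrices $R_0$ and $R_1$ are constant and traceless, and $R_2$ is holomorphic. Cauchy's formula and the maximum principle give $R_0,R_2=O(r)$ and $R_1=\operatorname{diag}(1,-1)+O(r)$. After a further constant conjugation by a matrix $I+O(r)$, we have $R_1=\operatorname{diag}(b,-b)$ with $b=1+O(r)$.

The determinant of $R_0+\zeta R_1$ vanishes at the distinct points $\zeta=\pm\gamma$. This forces $(R_0)_{11}=0$ and $(R_0)_{12}(R_0)_{21}=-b^2\gamma^2$. Hence $R_0+\zeta R_1=bX(u)$ for some $u\ne0$, and $X=X(u)$ is bounded. Put

$$\tilde G=\tfrac12(\tilde A+X)X^{-1}=\tfrac12\big((1+b)I+R_2X\big)=I+O(r).$$

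This matrix is holomorphic. Since $\tilde A^2=X^2$ is scalar, $\tilde A\tilde G=\tilde GX$. Undoing the conjugations gives eq. (5).

To prove eq. (6), rotate the phase so that $\alpha=0$. Write $p=1+\sum_kg_ke^{ik\kappa t}$, where $g_0$ is real, and let $\Xi$ denote the bracket in eq. (6). At $\lambda=\lambda_j$ we have $\zeta=O(\delta)$, so eq. (5) gives $A_p(\lambda_j)=O(\Xi)$.

Let $U_0$ be the matrix $U$ for $q=1$, and let $\Psi=(f_+,f_-)$ at $z=0$, $\lambda=\lambda_j$. Variation of constants gives

$$F_0^{-1}M_p(\lambda_j)F_0=(-1)^j\Big(I+\int_0^L\Psi^{-1}(U-U_0)\Psi\,dt\Big)+O(r^2).$$

The two off-diagonal entries of the integral are nonzero constant multiples of

$$e^{i\theta_j}g_j+e^{-i\theta_j}\bar g_{-j}\qquad\text{and}\qquad e^{i\theta_j}\bar g_j+e^{-i\theta_j}g_{-j}.$$

These determine $g_{\pm j}$, because $\sin2\theta_j\ne0$. So $|g_{\pm j}|\le C(\Xi+r^2)$ for $1\le j\le N$.

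The first relation in eq. (4) gives $|g_0|\le C(\delta+r^2)$. The second gives

$$\sum_k(k^2\kappa^2-4)|g_k|^2\le C(\delta^2+r^3).$$

For $|k|>N$ we have $k^2\kappa^2-4\ge c(1+k^2)$. Hence $r^2\le C(\Xi^2+r^3)$, and eq. (6) follows when $r_0$ is small. ∎

### B. Proof of Lemma 3

Suppose that $H$ is holomorphic on $\mathcal D_j$ and $X(u')H=HX(u)$. The $(1,2)$ entry of this identity at $\zeta=0$ gives

$$u'H_{22}(\mu_j)=u\,H_{11}(\mu_j).\tag{B1}$$

Below we take $\alpha(p)=0$. We write $G$ and $G'$ for the matrices of eq. (5) before and after the move.

**The flow.** The space $H^1$ is an algebra. Duhamel's formula and Gronwall's inequality therefore give $\|p'-1\|\le Cr$.

Write the fundamental solution of the Lax pair as $Y(z,t)\Gamma(z)$, with $Y(z,0)=I$ and $\Gamma(0)=I$. Then $A_{p'}=\Gamma A_p\Gamma^{-1}$ and $Y=e^{tU_0}+O(r)$. Since $V-2\lambda U_0$ is $O(r)$ in $L^2(0,L)$, we estimate $\Gamma$ through the average

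$$\tilde\Gamma(z)=\frac1L\int_0^Le^{-tU_0}Y\Gamma\,dt=(I+O(r))\,\Gamma .$$

It satisfies

$$\tilde\Gamma_z=\frac1L\int_0^Le^{-tU_0}VY\Gamma\,dt=(2\lambda U_0+O(r))\,\tilde\Gamma .$$

Thus $\Gamma=e^{2\lambda zU_0}+O(r)$. It follows that

$$H=G'^{-1}\Gamma G=\operatorname{diag}(e^{-z\sin2\theta},e^{z\sin2\theta})+O(r),$$

and eq. (B1) proves (a).

**The map $B_k$, for $j\ne k$.** By eq. (7), the projector of $\psi_k$ is within $O(\varepsilon)$, in $C^1$, of the constant projector onto $v_-(\theta_k)$. So eq. (2) gives $B_kp=e^{i\alpha'}+O(\varepsilon)$ in $H^1$, where $e^{i\alpha'}=-e^{-2i\theta_k}$. In particular $r(B_kp)\le C\varepsilon$.

At $t=0$ we have $T=T_0+O(\varepsilon)$, where

$$T_0=\lambda I+i\cos\theta_k\begin{pmatrix}0&e^{-i\theta_k}\\e^{i\theta_k}&0\end{pmatrix}.$$

Direct multiplication shows that

$$T_0F_0=F_{\alpha'}\operatorname{diag}(c_+,c_-),\qquad c_\pm=e^{i\theta_k}\sin(\theta_k\pm\theta).$$

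On $\mathcal D_j$, apply eq. (B1) to $H=G'^{-1}TG=\operatorname{diag}(c_+,c_-)+O(\varepsilon)$. This gives the factor $\rho_{jk}$.

**The map $B_k$, for $j=k$.** Here $c_-$ vanishes at $\lambda_k$, and this zero must be divided out. Write $u=u_k(p)$ and $\gamma=\gamma_k$, and put

$$T_u=\begin{pmatrix}1&-u\\-\gamma/(2u)&\zeta-\gamma/2\end{pmatrix}.$$

Direct multiplication gives

$$\det T_u=\zeta-\gamma,\qquad T_uX(u)=X(-2u/\gamma)\,T_u .$$

At $\zeta=\gamma$ the kernel of $T_u$ is spanned by $(u,1)^T$, and $TG$ also annihilates this vector. Hence $H=G'^{-1}TGT_u^{-1}$ is holomorphic on $\mathcal D_k$. It satisfies $X(u_k(B_kp))H=HX(-2u/\gamma)$.

We have $T_u=\operatorname{diag}(1,\lambda-\lambda_k)+O(\varepsilon)$. So

$$H=\operatorname{diag}\big(c_+,\ c_-/(\lambda-\lambda_k)\big)+O(\varepsilon)$$

on the boundary of $\mathcal D_k$, and by the maximum principle also inside. At $\lambda_k$ the two diagonal entries are $e^{i\theta_k}\sin2\theta_k$ and $e^{i\theta_k}/(i\sin\theta_k)$. Then eq. (B1) gives

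$$u_k(B_kp)=-\frac{2u}{\gamma}\,i\sin\theta_k\sin2\theta_k\,(1+O(\varepsilon))=\rho_{kk}\,u\,(1+O(\varepsilon)).\qquad∎$$

### C. Proof of Lemma 4

We use a Lyapunov–Schmidt reduction, as in the study of gaps for trigonometric potentials [21]. Put $\lambda=i\eta$ and

$$\psi=\sum_k(x_k,y_k)^Te^{ikt},\qquad k\in\kappa(\mathbb Z+j/2).$$

For $\nu=0$, the equation $\psi_t=U\psi$ reads

$$(\eta-ik)x_k+y_k+\delta y_{k-\kappa}=0,\qquad x_k+(\eta+ik)y_k+\delta x_{k+\kappa}=0 .$$

Write this as $(\eta+\mathcal L_0+\delta\mathcal L_1)\psi=0$. The noise adds a bounded operator of norm $O(\delta^{N+1})$. Both $\mathcal L_0$ and $\mathcal L_1$ are symmetric for the bilinear form $\langle\psi,\psi'\rangle=\sum_k(x_kx_k'+y_ky_k')$. They also commute with the reflection $x_k\leftrightarrow y_{-k}$, which preserves this form.

The operator $\eta+\mathcal L_0$ consists of $2\times2$ blocks with determinants $\eta^2+k^2-1$. At $\eta_j=\cos\theta_j$, its kernel is spanned by $e_\pm=e^{\pm ij\kappa t/2}v_\pm(\theta_j)$. We have $\langle e_\pm,e_\pm\rangle=2\eta_j$ and $\langle e_+,e_-\rangle=0$. The reflection maps $e_+$ to $-e_-$.

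Let $\mathcal R(\eta)$ be the inverse of $\eta+\mathcal L_0$ on the complement of $e_\pm$ for this form, extended by zero on $e_\pm$. It is block diagonal, holomorphic near $\eta_j$, and bounded from $L^2$ to $H^1$. Eliminating the complement gives

$$\psi=\xi_+e_++\xi_-e_-+O(\delta|\xi|),\qquad\mathcal S(\eta)\xi=0,$$

where, for $e,e'\in\{e_+,e_-\}$,

$$\mathcal S_{ee'}=(\eta-\eta_j)\langle e,e'\rangle+\sum_{s\ge1}(-1)^{s-1}\delta^s\big\langle e,\mathcal L_1(\mathcal R\mathcal L_1)^{s-1}e'\big\rangle+O(\delta^{N+1}).$$

By the two symmetries,

$$\mathcal S=\begin{pmatrix}a&b\\b&a\end{pmatrix}+O(\delta^{N+1}),$$

with $a$ and $b$ holomorphic on a fixed disc about $\eta_j$.

The operator $\mathcal L_1$ changes $k$ by $\pm\kappa$. Hence $a=2\eta_j(\eta-\eta_j)+O(\delta^2)$, and $b$ begins at order $\delta^j$. At that order the only contribution is the monotone path through $k=-j\kappa/2+m\kappa$, $0\le m\le j$. Its two ends contribute $-e^{i\theta_j/2}\cdot e^{i\theta_j/2}$. Each intermediate block contributes the off-diagonal entry of its inverse, which at $\eta_j$ is $1/(\kappa^2m(j-m))$. So, for $\eta-\eta_j=O(\delta)$,

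$$b=\beta\delta^j(1+O(\delta)),\qquad\beta=\frac{(-1)^je^{i\theta_j}}{\kappa^{2j-2}\,((j-1)!)^2}.$$

Let $\eta^\circ=\eta_j+O(\delta^2)$ be the zero of $a$, and put $\eta=\eta^\circ+\delta^j\tau$. Since $j\le N$, for bounded $\tau$ we have

$$\delta^{-j}\mathcal S=\begin{pmatrix}2\eta_j\tau&\beta\\ \beta&2\eta_j\tau\end{pmatrix}+O(\delta).$$

The determinant has two simple zeros $\tau=\mp\beta/(2\eta_j)+O(\delta)$, with null vectors $(1,\pm1)^T+O(\delta)$. They give the two zeros of $\Delta^2-1$ in $\mathcal D_j$. Label the first one $\mu_j+\gamma_j$. Then

$$\gamma_j=-\frac{i\beta\delta^j}{2\eta_j}\,(1+O(\delta)),$$

which is the stated formula. The eigenfunction is $e_++e_-+O(\delta)$, and comparison with eq. (7) gives $u_j(q_{\rm in})=1+O(\delta)$. ∎
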